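\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\dive}{\mathop{\mathrm{div}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Hyperbolic Balance Laws\\ with a Spectrally Stable Non Local Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study strictly hyperbolic systems whose source is a local term
plus a convolution. On data with small total variation, a global and
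exponentially stable $L^1$ semigroup exists if and only if the linearized
system has a spectral gap, and this gap is the supremum of the decay rates.
The kernel is any integrable matrix. Neither diagonal dominance nor genuine
nonlinearity is needed. When conserved quantities close the gap, we still
obtain a global, uniformly Lipschitz semigroup, for exponentially decaying
kernels and under a diffusive stability condition.

\medskip\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35B35.
\end{abstract}

\section{Introduction and Main Result}

Our subject is the global well posedness of the $n\times n$ system
\begin{equation}\label{BL}
\partial_t u+\partial_x f(u)=G(u),\qquad G(u)=g(u)+Q*h(u),
\end{equation}
where $*$ is the convolution in $x\in\R$. Such sources occur in models of
radiating gases and in Rosenau's regularization of the Chapman--Enskog
expansion. For these models and for the local in time theory, see~\cite{CG1}.

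The global theory began with Dafermos and Hsiao~\cite{DH}, who treated local
sources with $Dg(0)$ diagonally dominant in a basis of eigenvectors of $Df(0)$.
In that setting, $L^1$ stability is proved in~\cite{AG} and genuine
nonlinearity is removed in~\cite{Ch}. For $h(u)=u$, Colombo and
Guerra~\cite[Theorem~1.1]{CG2} constructed a global, exponentially stable
semigroup for~\eqref{BL} under three assumptions: each field is genuinely
nonlinear or linearly degenerate, $Dg(0)$ is diagonally dominant, and
$\|Q\|_{L^1}$ is small.

For local sources that are not diagonally dominant, Dafermos~\cite{D1,D2}
obtained global $BV$ solutions by redistributing the damping among the
equations. With partial dissipation, this requires $L^1$ stability of the
equilibrium, or conditions on the decay and the mass of the data;
see~\cite{CZ} for a recent account. A uniformly Lipschitz flow is known for the
Jin--Xin model~\cite{Bi}. Spectral conditions on local sources are known to
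give stability for smooth and piecewise smooth solutions~\cite{FR,Sr}.

We replace the three assumptions of~\cite{CG2} by one necessary and sufficient
condition, and we also treat a borderline case. Introduce the symbol
\[
M(k)=-k\,Df(0)+Dg(0)+\int_\R e^{-kx}Q(x)\,dx\;Dh(0).
\]
For $\xi\in\R$, let $\sigma(\xi)$ be the largest real part of the eigenvalues
of $M(i\xi)$, and set
\[
\kappa_*=-\sup_{\xi\in\R}\sigma(\xi),\qquad
G_o(u)=g(u)+\Big(\int_\R Q\Big)h(u).
\]

\begin{theorem}\label{main}
Let $\Omega\subseteq\R^n$ be an open neighborhood of $0$ and suppose that
\begin{description}
\item[(F)] $f\colon\Omega\to\R^n$ is smooth and $Df(0)$ has $n$ real distinct
eigenvalues;
\item[(G)] $g,h\in C^{1,1}(\Omega;\R^n)$, $g(0)=h(0)=0$ and
$Q\in L^1(\R;\R^{n\times n})$.
\end{description}
Suppose also that one of the following holds.
\begin{description}
\item[(D1)] $0\le\kappa<\kappa_*$.
\item[(D2)] $\kappa=0$, $g$ and $h$ are smooth, $e^{a|x|}Q\in L^1$ for an
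$a>0$, and
\begin{enumerate}[(a)]
\item $\ell\,G_o\equiv0$ for an $m\times n$ matrix $\ell$ of rank $m\ge1$, and
the eigenvalues of $M(0)$ on $\ker\ell$ have negative real part;
\item $-\ell M'(0)r$ has real distinct eigenvalues $c_1,\dots,c_m$, where the
$n\times m$ matrix $r$ is defined by $M(0)r=0$ and $\ell r=I$;
\item $\sigma(\xi)\le-c\,\xi^2/(1+\xi^2)$ for a $c>0$ and all $\xi\in\R$.
\end{enumerate}
\end{description}
Then there are $\delta_o,L>0$, a closed set $\mc D\subset L^1(\R;\Omega)$ and a
semigroup $P\colon[0,+\infty[\,\times\mc D\to\mc D$ with these properties:
\begin{enumerate}[(1)]
\item $\mc D$ contains every $u\in L^1$ with $\tv(u)\le\delta_o$;
\item the orbits of $P$ are weak entropy solutions of~\eqref{BL};
\item for $u,w\in\mc D$ and $t,s\ge0$,
\begin{gather*}
\|P_tu-P_tw\|_{L^1}\le Le^{-\kappa t}\|u-w\|_{L^1},\qquad
\tv(P_tu)\le Le^{-\kappa t}\,\tv(u),\\
\|P_tu-P_su\|_{L^1}\le L\,(1+\|u\|_{L^1})\,|t-s|;
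\end{gather*}
\item with $S$ the vanishing viscosity semigroup of
$\partial_tu+\partial_xf(u)=0$, for $u\in\mc D$ and $t\le1$,
\[
\|P_tu-S_tu-t\,G(u)\|_{L^1}\le L\,(1+\|u\|_{L^1})\,t^2 .
\]
\end{enumerate}
$P$ is the only semigroup on $\mc D$ satisfying (3) and (4).

Conversely, assume only \textbf{(F)} and \textbf{(G)}. If a semigroup satisfies
(1)--(3) for some $\kappa\ge0$, then $\kappa\le\kappa_*$.

Moreover, let $\tilde f,\tilde g,\tilde h,\tilde Q$ satisfy the assumptions of
the first part with the same $\kappa$, and let $\tilde P$ be their semigroup.
There is a $C$ such that, for $u\in L^1$ with $\tv(u)$ small and all $t\ge0$,
\begin{multline}\label{dep}
\|P_tu-\tilde P_tu\|_{L^1}\le C\,t\,e^{-\kappa t}\Big[\|Df-D\tilde f\|_{C^0}\tv(u)\\
+\big(\|Dg-D\tilde g\|_{C^0}+\|Dh-D\tilde h\|_{C^0}
+\|Q-\tilde Q\|_{L^1}\big)\|u\|_{L^1}\Big].
\end{multline}
\end{theorem}

Thus an exponentially stable semigroup exists if and only if $\kappa_*>0$. By
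Gershgorin's theorem, the assumptions on the source in~\cite{CG2} imply
$\kappa_*>0$. The converse is far from true. For instance, let $Df(0)$ be
symmetric, $Dg(0)+I$ skew symmetric, $h(u)=u$ and $Q(-x)=-Q(x)^T$. Then
$\kappa_*=1$, however large $Dg(0)$ and $Q$ are. In~\cite{CG2} the flux is
$C^4$. Under \textbf{(D1)} our estimates use only $f\in C^2$; more regularity
serves only to quote~\cite{BB} for the definition of $S$.

Under \textbf{(D2)} we have $\kappa_*=0$, so the rate $\kappa=0$ is optimal.
Condition (a) says that $\ell u$ is conserved, (b) that the equilibrium system
is strictly hyperbolic, and (c) is the spectral form of the condition of Shizuta
and Kawashima~\cite{SK}. A simple example is $G(u)=-u+K*u$, with any $f$ as in
\textbf{(F)} and $K$ an exponentially decaying probability density. No entropy
or symmetry is assumed, and the $L^1$ norm of the data is arbitrary. We do not
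claim that \textbf{(D2)} is necessary when $\kappa_*=0$.

\section{Outline of the Proof}

This section states the main estimates; Section~\ref{tech} proves them. After a
linear change of variables, $\Lambda=Df(0)=\diag(\lambda_i)$. Write $A=Df$ and
$B=Dg(0)$. We denote by $\|\cdot\|$ the $L^1$ norm in $x$ and by $\nn{\cdot}$
the $L^1$ norm in all variables. The positive constants $C,c$ do not depend on
$\delta$, $\eps$, $T$.

In place of the operator splitting of~\cite{CG2}, we use the approximations
\begin{equation}\label{visc}
u_t+f(u)_x=\eps u_{xx}+G(u).
\end{equation}
Set
\[
|u|_\eps=\|u_x\|+\eps\|u_{xx}\|,\qquad
\mc V^\eps_uz=z_t+(A(u)z)_x-\eps z_{xx},\qquad
\mc H^\eps_u=\mc V^\eps_u-DG(u).
\]
Theorem~\ref{main} follows from one estimate on the linearized equation.

\begin{proposition}\label{key}
Assume \textbf{(F)}, \textbf{(G)} and either \textbf{(D1)} or \textbf{(D2)}.
Let $\delta$ be small, $\eps(1+T)\le\delta$, and let $u$ solve~\eqref{visc} on
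$[0,T]$ with $|u(t)|_\eps\le\delta$. If $\mc H^\eps_uz=0$, then
$\|z(t)\|\le Ce^{-\kappa t}\|z(0)\|$ on $[0,T]$.
\end{proposition}

Call $u\in C^0(I;W^{2,1})\cap C^1(I;L^1)$ \emph{$\delta$-admissible} on the
interval $I$ if $0<\eps\le\delta$ and
\[
|u(t)|_\eps+|\phi(t)|_\eps\le\delta\quad\text{on }I,\qquad\text{where }
\phi=u_t+f(u)_x-\eps u_{xx}.
\]
Since $|G(u)|_\eps\le C|u|_\eps$, the solution in Proposition~\ref{key} is
$C\delta$-admissible.

\begin{lemma}\label{transport}
Let $\delta$ be small and $u$ be $\delta$-admissible on an interval of length
at most $1$. The evolution system $U(t,s)$ of $\mc V^\eps_uz=0$ satisfies
$\|U(t,s)-U^d(t,s)\|_{L^1\to L^1}\le C\delta$, where $U^d$ is a diagonal
evolution system whose entries are $L^1$ contractions.
\end{lemma}

The proof uses versions of the transversal and area functionals of Bianchini
and Bressan~\cite{BB}. It does not use their decomposition along travelling
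waves. Instead we diagonalize the operator $A(u)-\partial_x$ through a Riccati
equation, as in the theory of dichotomies~\cite{Co}.

Next we add the source, by a form of Dafermos' redistribution of
damping~\cite{D1,D2}. By the Riemann--Lebesgue lemma, the eigenvalues of
$M(i\xi)$ are $-i\xi\lambda_j+B_{jj}+o(1)$ as $|\xi|\to\infty$. Hence
$\beta_*=-\max_jB_{jj}$ satisfies $\beta_*\ge\kappa_*$, and $\beta_*>0$ under
\textbf{(D2)}. Let $\psi=e^{\partial_x^2}$ be the Gaussian convolution.

\begin{lemma}\label{damp}
Assume \textbf{(F)}, \textbf{(G)} and let $\beta<\beta_*$. There is a Schwartz
function $\varphi$, with $\hat\varphi$ compactly supported, such that if
$\delta$ is small, $u$ is $\delta$-admissible and $\mc H^\eps_uz=F$, then
\begin{equation}\label{LY}
\|z(t)\|\le Ce^{-\beta t}\|z(0)\|
+C\int_0^te^{-\beta(t-s)}\big(\|\varphi*z(s)\|+\|F(s)\|\big)\,ds .
\end{equation}
If $\beta<\kappa_*$, one may take $\varphi=0$. Under \textbf{(D2)}, solutions of
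$(\mc H^\eps_u+\psi^2)z=F$ satisfy~\eqref{LY} with $\varphi=0$ and some
$\beta>0$.
\end{lemma}

This proves Proposition~\ref{key} under \textbf{(D1)}. Under \textbf{(D2)}, the
low frequencies $\varphi*z$ remain to be bounded. We show that they solve $m$
conservation laws whose flux is non local in space and time, and we diagonalize
this flux as an operator. The resulting scalar equations have no maximum
principle. The $L^1$ and area estimates for them are proved
in~\S\,\ref{scalar}.

Finally, we shall use the following result.

\begin{theorem}[{\cite[Theorem~1]{BB}}]\label{BBthm}
Under \textbf{(F)}, for data in $L^1$ with small total variation, the solutions
of $u_t+f(u)_x=\eps u_{xx}$ are global and $L^1$-Lipschitz in the data,
uniformly in $\eps$ and $t$. As $\eps\to0$ they converge in
$L^1_{\mathrm{loc}}$ to the orbits of a Lipschitz semigroup $S$. If each field
is genuinely nonlinear or linearly degenerate, $S$ is the Standard Riemann
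Semigroup.
\end{theorem}

\section{Technical Details}\label{tech}

\subsection{The convective part}

In this paragraph, fix $\alpha>0$ with $4\alpha\le|\lambda_i-\lambda_j|$ for
$i\ne j$. Given functions $\tilde\lambda_i$ on $[0,T]\times\R$ with
$|\tilde\lambda_i-\lambda_i|+|\partial_x\tilde\lambda_i|\le C\delta$, set
\[
\mc L_i=\tilde\lambda_i-\partial_x,\qquad
N_i(a)=\|a(0)\|+\nn{a_t+\partial_x\mc L_ia}.
\]
By the scalar $L^1$ contraction, $\|a(t)\|\le N_i(a)$.

\begin{lemma}\label{two}
Let $W=a(t,x)b(t,y)$ if $i\neq j$, and $W=a(t,x)b(t,y)-b(t,x)a(t,y)$ if $i=j$.
For small $\delta$,
\[
\nn{e^{-\alpha|x-y|}(|W|+|\nabla_{x,y}W|)}\le C\,N_i(a)N_j(b).
\]
\end{lemma}

\begin{proof}
We have $W_t+(\tilde\lambda_i(x)W)_x+(\tilde\lambda_j(y)W)_y-\Delta W=F$, with
$\|W(0)\|_{L^1(\R^2)}+\nn F\le CN_i(a)N_j(b)$. For a bounded
$\chi=\chi(x-y)\ge0$, Kato's inequality gives
\[
\frac d{dt}\iint\chi|W|\le
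\iint\big[2\chi''+(\tilde\lambda_i(x)-\tilde\lambda_j(y))\chi'\big]|W|
+C\iint|F| .
\]
If $i\neq j$, take
$\chi'(s)=-\mathrm{sgn}(\lambda_i-\lambda_j)e^{-\alpha|s|}$. If $i=j$, take
$\chi(s)=1-e^{-\alpha|s|}$; the Dirac mass in $\chi''$ does not contribute,
since $W=0$ for $x=y$. In both cases the bracket is at most
$-ce^{-\alpha|x-y|}$, which gives the bound on $W$.

For $p\ge1$ we have
$|(\partial_t-\Delta+p)W|\le C(p|W|+|\nabla W|)+|F|$. For large $p$, the
gradient of the fundamental solution of $\partial_t-\Delta+p$ has integral at
most $Cp^{-1/2}$ against $e^{\alpha|x-y|}$. So in Duhamel's formula for
$\nabla W$ the term $|\nabla W|$ is absorbed, and the bound on $\nabla W$
follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{transport}]
Rescale $t$ and $x$ so that $\eps=1$, and let the initial time be $0$. On the
new interval $[0,T]$ we have $\|u_x\|+\|u_{xx}\|\le\delta$ and
$\nn{\phi_x}+\nn{\phi_{xx}}\le\delta$.

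Let $E=A(u)-\Lambda$. At each time we look for a matrix $R$ with $R_{ii}=1$ and
\[
\partial_xR_{ji}-(\lambda_j-\lambda_i)R_{ji}=(ER)_{ji}-R_{ji}(ER)_{ii}
\qquad(j\ne i).
\]
The operator on the left is inverted by a kernel bounded by $e^{-4\alpha|x|}$.
A contraction in $L^\infty$ thus gives a solution with
$|R-I|+|R_x|\le C\delta$. With $\tilde\lambda_i=\lambda_i+(ER)_{ii}$ and
$\mc L=\diag(\mc L_i)$, the equations say that
\begin{equation}\label{gauge}
(A(u)-\partial_x)\,R=R\,\mc L .
\end{equation}
If $\triangle$ is the increment under any translation of $(t,x)$, then
$|\triangle R|\le Ce^{-4\alpha|\cdot|}*(|\triangle u|+\delta|\triangle R|)$.
Iterating this inequality and passing to derivatives,
\begin{equation}\label{dR}
|pR_t+qR_x|\le C\,e^{-\alpha|\cdot|}*|pu_t+qu_x|\qquad\text{for all }p,q\in\R .
\end{equation}

If $\mc V^1_uz=F$, then by~\eqref{gauge} the function $\zeta=R^{-1}z$ solves
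\begin{equation}\label{zeta}
\zeta_t+\partial_x\mc L\zeta=R^{-1}\big(F-R_t\zeta-R_x\mc L\zeta\big).
\end{equation}
Put $N(z)=\sum_iN_i(\zeta_i)$. We use two particular functions, $z^1=u_x$ and
$z^0=A(u)u_x-u_{xx}=\phi-u_t$. Their sources are $\phi_x$ and
$(A(u)\phi)_x-\phi_{xx}$, both of norm at most $C\delta$. Also
$\zeta^0=\mc L\zeta^1$ by~\eqref{gauge}. Apply~\eqref{dR} with $p=\zeta_i(x)$
and $q=\mc L_i\zeta_i(x)$:
\[
|R_t\zeta+R_x\mc L\zeta|(x)\le C\|\phi_x\|\,|\zeta(x)|
+C\sum_{i,j}\int e^{-\alpha|x-y|}
\big|\zeta^1_j(y)\,\mc L_i\zeta_i(x)-\zeta^0_j(y)\,\zeta_i(x)\big|\,dy .
\]
Lemma~\ref{two} bounds the terms with $i\ne j$, as
$\zeta^0_j=\mc L_j\zeta^1_j$. It also bounds those with $i=j$ because, dropping
the index and letting $\mc L$ act on $x$,
\begin{equation}\label{ident}
\zeta^1(y)\,\mc L\zeta(x)-\zeta^0(y)\zeta(x)
=\mc L\big[\zeta(x)\zeta^1(y)-\zeta^1(x)\zeta(y)\big]
+\big[\zeta^0(x)\zeta(y)-\zeta(x)\zeta^0(y)\big].
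\end{equation}
Therefore
$\nn{R_t\zeta+R_x\mc L\zeta}\le C(\delta+N_o)N(z)$, where
$N_o=N(z^0)+N(z^1)$. Taking $z=z^0,z^1$ gives $N_o\le C\delta+CN_o^2$. Since
$N_o$ is continuous in $T$ and at most $C\delta$ for $T=0$, we get
$N_o\le C\delta$. When $F=0$, the right side of~\eqref{zeta} thus has norm at
most $C\delta\|z(0)\|$. Take for $U^d$ the evolution system of
$\zeta_t+\partial_x\mc L\zeta=0$, and recall that $|R-I|\le C\delta$.
\end{proof}

\subsection{The source}

\begin{proof}[Proof of Lemma~\ref{damp}]
Write $\mc V=\mc V^\eps_u$, and $O(\delta)$ for operators on $L^1(\R)$ of norm
at most $C\delta$. Then $DG(u)=B+Q_o*{}+O(\delta)$ with $Q_o=Q\,Dh(0)$. Define
\[
K_{ii}=0,\qquad
K_{ij}(x)=\frac{B_{ij}}{\lambda_j-\lambda_i}\,e^{-px}\,\mathbf 1_{x>0}
\quad(i\ne j),
\]
with $p$ so large that $\|K*z\|\le\frac12\|z\|$. Let $B^d$ be the diagonal part
of $B$. The measure $\Lambda K'-K'\Lambda$ is $B^d-B$ times the Dirac mass, plus
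an integrable function. Since $\|K*z\|_{L^\infty}\le C\|z\|$,
\[
\mc V(K*z)-K*\mc Vz=A(u)_x\,K*z+A(u)\,K'*z-K'*(A(u)z)
=(\Lambda K'-K'\Lambda)*z+O(\delta)z .
\]
So $y=z+K*z$ satisfies, for a fixed $Q_1\in L^1$,
\[
\mc Vy-B^dy=Q_1*z+O(\delta)z+F+K*F .
\]
Give $\R^n$ the $\ell^1$ norm. For $0\le t-s\le1$, expand the evolution operator
of $\mc V-B^d$ in its Dyson series and apply Lemma~\ref{transport}. It equals
$e^{(t-s)B^d}U^d(t,s)+O(\delta)$. Hence, for $\beta<\beta'<\beta_*$ and small
$\delta$, its norm is at most $Ce^{-\beta'(t-s)}$ for all $t\ge s$. Choose
$\varphi$ with $\|Q_1-Q_1*\varphi\|$ small. Duhamel's formula and Gronwall's
lemma give~\eqref{LY}.

Now let $\beta<\beta'<\kappa_*$, and take $\varphi$ such that~\eqref{LY} holds
with $\beta'$. Let $\chi\in C_c^\infty(\R;[0,1])$ equal $1$ on the support of
$\hat\varphi$. The symbol $\chi(\xi)M(i\xi)-(1-\chi(\xi))\kappa_*I$ is a constant
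plus the Fourier transform of an integrable kernel, and its eigenvalues have
real part at most $-\kappa_*$. By Wiener's lemma, so has the spectrum of the
corresponding bounded operator $\tilde M$ on $L^1$. Thus
$\|e^{t\tilde M}\|_{L^1\to L^1}\le Ce^{-\beta't}$. Since $\eps\le\delta$,
\[
(\varphi*z)_t=\tilde M(\varphi*z)+\varphi*F+O(\delta)z ,
\]
whence
\[
\|\varphi*z(t)\|\le Ce^{-\beta't}\|z(0)\|
+C\int_0^te^{-\beta'(t-s)}\big(\delta\|z(s)\|+\|F(s)\|\big)\,ds .
\]
Insert this in~\eqref{LY}. Gronwall's lemma gives the second claim. For the
third, repeat the proof with $Q_o*$ replaced by $Q_o*{}-\psi^2$. This changes
$\sigma(\xi)$ into $\sigma(\xi)-e^{-2\xi^2}$, whose supremum is negative.
\end{proof}

The next two paragraphs are needed only under \textbf{(D2)}.

\subsection{Scalar equations without a maximum principle}\label{scalar}

A \emph{weight} $\omega$ on $\R^D$ is the exponential of a seminorm. For a
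linear operator $\mc T$ on $L^1(\R^D)$, let $\|\mc T\|_\omega$ be the infimum of
$\int\omega\,d\mu$ over the positive measures $\mu$ such that
$|\mc Ta|\le\mu*|a|$ a.e.\ for all $a$. This norm is complete and
submultiplicative. If it is finite, $\mc T$ is called \emph{localized}, and it
extends to all $a$ with $\mu*|a|$ finite a.e.

\begin{lemma}\label{static}
Let $K$ be a probability density on $\R^D$, bounded below by a positive constant
on a ball $\mc O$. Let $\omega(Z)=e^{|Z|/8}$ and $0<\theta\le1/16$. There is a
$C$ such that the following holds for all small $\eta$. Suppose that
$\|\mc P-K*{}\|_\omega<\eta$ and $\int\mc Pa=\int a$ for all $a$. Let
$V=(V_0,V')\in L^1(\R^D;\R\times\R^D)$ and $w\in W^{1,1}(\R^D)$ satisfy
\begin{equation}\label{jet}
|(w,\nabla w)-V|\le\eta\,\mu*|V|+\varsigma,\qquad
\int\omega\,d\mu\le1,\quad\varsigma\ge0 .
\end{equation}
Put $\Sigma=\nn{(1-\mc P)V}+\nn\varsigma$. Then there are $r,q\ge0$ with
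\begin{align}
(1-\mc P)|V|&\le|(1-\mc P)V|+r,&\nn r&\le C\eta\,\Sigma,\label{sa}\\
|V|\le2|w|+2q,\quad|\nabla w|&\le\theta|w|+2q,&\nn q&\le C\,\Sigma.\label{sb}
\end{align}
\end{lemma}

\begin{proof}
Write $V=\rho\,\mathbf n$, where $\rho=|V|$ is the Euclidean norm and
$\mathbf n=(\mathbf n_0,\mathbf n')$ is a unit vector. Set
\[
d_Z(Y)=|\mathbf n(Y+Z)-\mathbf n(Y)|^2,\quad d=\int K(Z)\,d_Z\,dZ,\quad
\mathsf D(Z)=\int\rho\,d_Z,\quad\beta=\int\rho\,d .
\]
Let $\mc P-K*$ be dominated by $\eta\mu_1$, with $\int\omega\,d\mu_1\le1$. Note
that
\[
\rho(Y)-\mathbf n(X)\cdot V(Y)=\tfrac12\rho(Y)|\mathbf n(X)-\mathbf n(Y)|^2 .
\]
Apply $\mc P$ in $Y$ and evaluate at $X$. We obtain
\[
(1-\mc P)\rho(X)+\frac12\int K(X-Y)\rho(Y)|\mathbf n(X)-\mathbf n(Y)|^2dY
\le|(1-\mc P)V|(X)+r(X),
\]
with $r\geq0$ and $\nn r=\frac\eta2\int\mathsf D\,d\mu_1$. Integration gives
$\beta\le2\Sigma+\eta\int\mathsf D\,d\mu_1$. It is therefore enough to find $q$
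satisfying the pointwise bounds in~\eqref{sb} and to prove
\begin{equation}\label{goal}
\nn q\le C(\beta+\nn\varsigma),\qquad
\mathsf D(Z)\le C\omega(Z)\,(\beta+\nn\varsigma).
\end{equation}

\step{Definition of $q$.} Let $\chi$ be a Lipschitz function from the unit
sphere to $[0,1]$, equal to $0$ for $|\mathbf n'|\le\theta/8$ and to $1$ for
$|\mathbf n'|\ge\theta/4$. Put
\[
I=\int\chi(\mathbf n)^2\rho,\qquad b=(\mu*\rho-4\rho)_+,\qquad
q=\chi(\mathbf n)^2\rho+\eta b+\varsigma .
\]
The right side of~\eqref{jet} is at most $4\eta\rho+\eta b+\varsigma$, and
$|V'|\le\theta\rho/4+\chi^2\rho$. For $16\eta\le\theta$ it follows that
$\rho\le|w|+\theta\rho/2+q$ and $|\nabla w|\le\theta\rho/2+q$. These imply the
pointwise bounds in~\eqref{sb}. Also $|w|\le2\rho+q$. Gronwall's lemma along
segments gives
\begin{equation}\label{seg}
|w(Y+Z)|\le e^{\theta|Z|}\Big(|w(Y)|+2|Z|\int_0^1q(Y+sZ)\,ds\Big),
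\end{equation}
and so
\begin{equation}\label{shift}
\rho(Y+Z)\le4e^{\theta|Z|}\rho(Y)+q_Z(Y),\qquad
\nn{q_Z}\le C(1+|Z|)e^{\theta|Z|}\nn q .
\end{equation}
Integration against $\mu$ gives $\nn b\le C\nn q$. For small $\eta$, therefore,
$\nn q\le2(I+\nn\varsigma)$.

\step{Bound on $I$.} Let $\Xi(\mathbf n)=\chi(\mathbf n)^2\mathbf n'$. Then
\[
|\Xi(\tilde{\mathbf n})-\Xi(\mathbf n)|\le
C\chi(\mathbf n)|\tilde{\mathbf n}-\mathbf n|+C|\tilde{\mathbf n}-\mathbf n|^2 .
\]
Take a smooth probability density $\varphi$ supported in $\mc O$ and let
$\Psi(Y)=\int\varphi(Z)\,\Xi(\mathbf n(Y+Z))\,dZ$. Since $\int\nabla\varphi=0$,
\[
|\Psi-\Xi(\mathbf n)|+|\dive\Psi|\le C(\chi\sqrt d+d),\qquad
|\Psi|+|\dive\Psi|\le C(\chi^2+d)\le C .
\]
In the identity $\int\Psi\cdot\nabla w+w\dive\Psi=0$, replace $(w,\nabla w)$ by
$V$ using~\eqref{jet}. The result is
\[
(\theta/8)^2I\le\int\Xi(\mathbf n)\cdot V'
\le C\big(\sqrt{I\beta}+\beta+\eta I+\eta\nn b+\nn\varsigma\big).
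\]
For small $\eta$ this yields $I\le C(\beta+\nn\varsigma)$, and the first bound
in~\eqref{goal} follows.

\step{Bound on $\mathsf D$.} By~\eqref{shift}, used with $-Z$,
\begin{equation}\label{dshift}
\int\rho(Y)\,d_{Z'}(Y+Z)\,dY\le
Ce^{\theta|Z|}\big(\mathsf D(Z')+(1+|Z|)\nn q\big).
\end{equation}
If $|Z|$ is at most half the radius of $\mc O$, average the inequality
$d_Z(Y)\le2d_{Z+Z'}(Y)+2d_{Z'}(Y+Z)$ over $Z'$ in the concentric ball of half
radius. This gives $\mathsf D(Z)\le C(\beta+\nn q)$. A general $Z$ is the sum of
$N\le C(1+|Z|)$ equal steps of this size, and
$d_Z(Y)\le N\sum_{l<N}d_{Z/N}(Y+lZ/N)$. By~\eqref{dshift},
$\mathsf D(Z)\le C(1+|Z|)^3e^{\theta|Z|}(\beta+\nn q)$, which
completes~\eqref{goal}.
\end{proof}

From now on $X=(t,x)$ and $Y=(s,y)$ are points of $\R^2$. Let $\mc X$ be the
space of functions that vanish for $t<0$ and have
\[
\|a\|_{\mc X}=\sup_T\int_T^{T+1}\|a(t)\|\,dt<\infty .
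\]
Localized operators are bounded on this norm. An operator $\mc T$ is
\emph{causal} if, for every $T$, the values of $\mc Ta$ for $t\le T$ depend only
on those of $a$ for $t\le T$. Let $\Gamma=(1+\partial_t-\partial_x^2)^{-1}$.

\begin{lemma}\label{scal}
Let $\omega(Z)=e^{|Z|/4}$. There are $\eta,C>0$ with the following property. Let
$\mc P,\mc Q$ be causal operators such that
\[
\|\mc P-\Gamma\|_\omega+\|\mc Q-\partial_x\Gamma\|_\omega<\eta,\qquad
\int\mc Pa\,dx=\int\Gamma a\,dx\quad\text{for all }a .
\]
For $\zeta\in\mc X$ set $N(\zeta)=\sum_{l=0}^2\nn{(1-\mc P)\mc Q^l\zeta}$. If
$N(\zeta)$ and $N(\tilde\zeta)$ are finite, then:
\begin{enumerate}[(i)]
\item $\|\zeta\|_{\mc X}\le CN(\zeta)$, and for each $T$ there is an integrable
$\rho\ge|\zeta|\mathbf 1_{t\le T}$ with
$\|\rho\|_{\mc X}+\nn{(1-\mc P)\rho}\le CN(\zeta)$;
\item $\displaystyle\iint
\frac{|\zeta(X)\tilde\zeta(Y)-\tilde\zeta(X)\zeta(Y)|}{\omega(X-Y)}\,dX\,dY
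\le CN(\zeta)N(\tilde\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $V_l=\mathbf 1_{t\le T}\,\mc Q^l\zeta$ and $V=(V_0,V_2,V_1)$. The
commutators of $\mathbf 1_{t\le T}$ with $\mc P$ and $\mc Q$ map $\mc X$ into
$L^1$, uniformly in $T$. Hence
\begin{equation}\label{cut}
\nn{(1-\mc P)V}+\nn{\mc QV_0-V_1}+\nn{\mc QV_1-V_2}\le C\Sigma_o,\qquad
\Sigma_o=N(\zeta)+\|\zeta\|_{\mc X}.
\end{equation}
Write $a\simeq b$ if $|a-b|\le C\eta\,\mu*|V|+\varsigma$, with $\mu$ as
in~\eqref{jet} and $\nn\varsigma\le C\Sigma_o$. This relation is preserved by
$\Gamma$ and $\partial_x\Gamma$. By~\eqref{cut}, $\Gamma V\simeq V$ and
$\partial_x\Gamma V_l\simeq V_{l+1}$ for $l=0,1$. So $w=\Gamma^2V_0$ satisfies
\begin{equation}\label{wjet}
w\simeq V_0,\qquad w_x\simeq V_1,\qquad
w_t=(\partial_x\Gamma)^2V_0+\Gamma(1-\Gamma)V_0\simeq V_2 .
\end{equation}
Apply Lemma~\ref{static} and integrate~\eqref{sa} over $t\le T$. By causality
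and the assumption on $\int\mc Pa\,dx$,
\[
\int_0^Te^{t-T}\|V(t)\|\,dt=\iint_{t\le T}(1-\mc P)|V|
\le N(\zeta)+C\eta\,\Sigma_o .
\]
Taking the supremum over $T$ gives $\|\zeta\|_{\mc X}\le CN(\zeta)$ for small
$\eta$. The function $\rho=|V|$ has the stated properties, by~\eqref{sa} and
because $(1-\mc P)\rho$ has integral zero.

(ii) We apply Lemma~\ref{static} in $\R^4$. A subscript $X$ or $Y$ shows the
variable on which an operator acts. Let $\vartheta=e^{-\eta|t-s|}$ and
\[
D_{lk}=V_l(X)\tilde V_k(Y)-\tilde V_l(X)V_k(Y),\qquad
W=\vartheta\,(D_{00},D_{20},D_{10},D_{02},D_{01}).
\]
Define $\simeq$ as before, with $W$ in place of $V$ and
$\Sigma_o=\eta^{-1}N(\zeta)N(\tilde\zeta)$. We have
$\nn{\vartheta\,a(X)b(Y)}\le C\eta^{-1}\nn a\,\|b\|_{\mc X}$. Conjugation by
$\vartheta$ changes $\Gamma_X$ and $\partial_x\Gamma_X$ by $O(\eta)$ in the norm
of weight $e^{|Z|/8}$. Thus~\eqref{cut} and (i) give
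\[
\Gamma_XW\simeq W,\qquad
\partial_x\Gamma_X(\vartheta D_{l0})\simeq\vartheta D_{l+1,0}\quad(l=0,1),
\]
and likewise in $Y$. As in~\eqref{wjet}, the function
$w=\Gamma_X^2\Gamma_Y^2(\vartheta D_{00})$ satisfies $(w,\nabla w)\simeq W$. The
operator
\[
\mc P_2=\big[\vartheta\,\mc P_X\mc P_Y-\vartheta_t\,\mc P_X(1-\mc P_Y)\big]
\vartheta^{-1}
\]
is within $C\eta$ of $\Gamma_X\Gamma_Y$, and
$\nn{(1-\mc P_2)W}\le C\Sigma_o$ by~\eqref{cut}. It preserves integrals. Indeed,
if $F(t,s)=\iint\mc P_X\mc P_Y(\vartheta^{-1}a)\,dx\,dy$, then
$\iint\vartheta^{-1}a\,dx\,dy=(1+\partial_t)(1+\partial_s)F$, and
\[
\int(1-\mc P_2)a=\iint\big[(\partial_t+\partial_s)(\vartheta F)
+\partial_t(\vartheta F_s)\big]\,dt\,ds=0 .
\]
So~\eqref{sb} holds for $W$ and $w$, with $\nn q\le C\Sigma_o$.

Now $w(X,Y)=-w(Y,X)$, so $w$ has mean zero on each unit ball $B$ centered on the
diagonal $X=Y$. Fix $\theta$, before $\eta$, so small that Poincar\'e's
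inequality and~\eqref{sb} give $\int_B|w|\le C\int_Bq$. Integrating over the
centers, $\iint_{|X-Y|\le1}|w|\le C\nn q$. By~\eqref{seg},
\[
\iint_{|X-Y-Z|\le1}|w|\le C(1+|Z|)e^{\theta|Z|}\nn q\qquad(Z\in\R^2).
\]
Hence $\iint e^{-|X-Y|/8}|W|\le C\Sigma_o$. Since $\vartheta\ge e^{-|X-Y|/8}$,
letting $T\to\infty$ proves (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{key} under (D2)}

By~\eqref{LY} and Gronwall's lemma, $\|z(t)\|\le C\|z(s)\|$ for $0\le t-s\le3$.
So let $T\ge3$. Below, four small parameters are fixed in the order
$\nu,\alpha,\gamma,\delta$. Constants in front of $\delta$ may depend on the
first three. With $Q^\sharp(x)=\int_{-\infty}^xQ-\mathbf 1_{x>0}\int_\R Q$,
which decays exponentially, we have
\[
G(u)=G_o(u)+\partial_x\,Q^\sharp*h(u).
\]

\step{Step 1: a smooth background.} As in data assimilation~\cite{AOT}, we drive
a second solution by the low frequencies of $u$. Let
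\begin{equation}\label{nudge}
\bar u_t+f(\bar u)_x=\eps\bar u_{xx}+G(\bar u)+\psi^2(u-\bar u),\qquad
\bar u(0)=\psi u(0).
\end{equation}
As long as $\|\bar u_x\|_{W^{8,1}}$ is small, $\bar u$ is admissible and
\[
\|(\mc H^\eps_{\bar u}+\psi^2)\partial_x^p\bar u\|\le
C\delta+C\|\bar u_x\|^2_{W^{8,1}}\qquad(1\le p\le9).
\]
By Lemma~\ref{damp} and continuation, $\|\bar u_x\|_{W^{8,1}}\le C\delta$ on
$[0,T]$. The difference $w=u-\bar u$ satisfies
\begin{align*}
(\mc H^\eps_u+\psi^2)w&=A(u)_xw+(A(\bar u)-A(u))\bar u_x+G(u)-G(\bar u)-DG(u)w,\\
(\mc H^\eps_u+\psi^2)w_x&=(\mc H^\eps_{\bar u}-\mc H^\eps_u)\bar u_x .
\end{align*}
Both right sides have norm at most $C\delta\|w\|_{W^{1,1}}$, and
$\|w(0)\|_{W^{1,1}}\le C\delta$. Lemma~\ref{damp} gives
\begin{equation}\label{shadow}
\|u(t)-\bar u(t)\|_{W^{1,1}}\le C\delta e^{-ct}.
\end{equation}
Since $\|\psi^2w_t\|\le C\|w\|$, differentiating~\eqref{nudge} gives
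$\|\mc H^0_{\bar u}\bar u_t\|+\|\mc H^0_{\bar u}\bar u_x\|\le
C\delta(\eps+e^{-ct})$.

The function $\bar u_t$ need not be small in $L^1$, so we subtract an initial
layer. Let $\varpi_t=DG_o(\bar u)\varpi$ and $\varpi(0)=G_o(\bar u(0))$. Both
$\varpi$ and $G_o(\bar u)$ take values in $\ker\ell$, where this ordinary
differential equation is exponentially stable. Since
$\|\bar u_t-G_o(\bar u)\|\le C\delta$, we get
$\|G_o(\bar u)-\varpi\|\le C\delta$ and $\|\varpi_x\|\le C\delta e^{-ct}$. Thus
\[
\|\bar u_t-\varpi\|_{W^{1,1}}\le C\delta,\qquad
\|\mc H^0_{\bar u}\varpi\|
=\big\|\partial_x\big(A(\bar u)\varpi-Q^\sharp*(Dh(\bar u)\varpi)\big)\big\|
\le C\delta e^{-ct}.
\]
Let $\chi(t)=\chi_o(t)\chi_o(T-t)$, where $\chi_o$ is smooth, equal to $0$ for
$t\le0$ and to $1$ for $t\ge1$. On all of $\R^2$ define
\[
v=\chi\bar u,\qquad\mc H=\mc H^0_v,\qquad z^1=v_x,\qquad
z^0=\chi\,(\varpi-\bar u_t),\qquad\Theta=v_t+f(v)_x-G(v).
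\]
Let $\mc Y=L^1(\R^2)+L^1_tL^\infty_x$. As $\eps T\le1$, the bounds above give
\begin{equation}\label{back}
\nn{\mc Hz^0}+\nn{\mc Hz^1}+\|v_t+z^0\|_{\mc Y}+\|\Theta\|_{\mc Y}
+\|\nabla_{t,x}v\|_{L^\infty}\le C\delta .
\end{equation}

\step{Step 2: an algebra of operators.} For a weight $\omega$ with $1/\omega$
integrable, put
\[
J_\omega(a,b)=\iint
\frac{|v_t(Y)\otimes a(X)+v_x(Y)\otimes b(X)|}{\omega(X-Y)}\,dX\,dY .
\]
This is finite for $a,b\in\mc X$, and
\begin{equation}\label{J}
J_\omega(\mc Ta,\mc Tb)\le\|\mc T\|_\omega J_\omega(a,b),\qquad
J_\omega(a,b)\le C\delta\,(\nn a+\nn b).
\end{equation}
Let $\omega_o(Z)=e^{\alpha|Z|}$, and let $[\mc T]$ be the least constant such
that
\[
\nn{[\partial_t,\mc T]a+[\partial_x,\mc T]b}\le[\mc T]\,J_{\omega_o}(a,b)
\qquad\text{for all }a,b .
\]
This is the analogue of~\eqref{dR}. By~\eqref{J},
$[\mc T\mc T']\le[\mc T]\|\mc T'\|_{\omega_o}+\|\mc T\|_{\omega_o}[\mc T']$. So
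the causal operators with finite norm
$\|\mc T\|_{\mathfrak A}=\|\mc T\|_{\omega_o}+\delta[\mc T]$ form a Banach
algebra $\mathfrak A$. Convolutions have $[\mc T]=0$.

Let $\mc H_o=\partial_t-M(\partial_x)$. Then $\mc H=\mc H_o+E$ and
$E=\partial_xE'+E''$, where
\[
E'z=(A(v)-\Lambda)z-Q^\sharp*\big((Dh(v)-Dh(0))z\big),\qquad
E''=DG_o(0)-DG_o(v),\qquad\ell E''=0 .
\]
Apply Lemma~\ref{damp} to $v$ and let the viscosity tend to $0$. The evolution
system of $\mc H+\psi^2$ then decays exponentially in $L^1$. Conjugation by
$(1+\partial_x)^p$, $|p|\le2$, and by $e^{ax}$ changes $\mc H+\psi^2$ by an
operator of norm $O(\delta+|a|)$ on $L^1$. So the decay persists in $W^{p,1}$,
also with small exponential weights. Consequently the causal inverse
$\mc U=(\mc H+\psi^2)^{-1}$ is bounded on $\mc W^p=L^1_tW_x^{p,1}$ for
$|p|\le2$, and $\mc U\psi$ has a kernel bounded by $Ce^{-c|X-Y|}$.

Call a convolution $\mc S$ \emph{smoothing} if $\partial_x^p\mc S\in\mathfrak A$
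for all $p\ge0$. For such an $\mc S$, and $\alpha$ small,
\begin{equation}\label{sand}
\|\mc SE'\mc U\psi\|_{\mathfrak A}+\|\mc SE''\mc U\psi\|_{\mathfrak A}
\le C\delta .
\end{equation}
Indeed, the bound on $\|\cdot\|_{\omega_o}$ follows from the kernel bound. For
the commutators use $[\partial,\mc U]=-\mc U[\partial,E]\mc U$. If $\mc T$ is
either operator in~\eqref{sand}, then
$[\partial_t,\mc T]a+[\partial_x,\mc T]b$ is the image of
$v_t\otimes\mc U\psi a+v_x\otimes\mc U\psi b$ under an operator bounded on
$L^1(\R^2)$, because $\mc U$ is bounded on $\mc W^{-1}$. By the kernel bound,
this function has $L^1$ norm at most $CJ_{\omega_o}(a,b)$. So $[\mc T]\le C$.

\step{Step 3: the operator $\mc H_o$.} We identify convolutions with their
symbols, writing $\tau,k$ for $\partial_t,\partial_x$. By (a) and (b), for small
$k\in\mathbb C$ the matrix $M(k)$ has $m$ small eigenvalues
\[
\tau_j(k)=-c_jk+b_jk^2-k\,\phi_j(k),\qquad\phi_j(k)=O(k^2),
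\]
with eigenprojections $r_j(k)l_j(k)$ of rank one. These functions are analytic,
with real Taylor coefficients. Indeed, on the corresponding invariant subspace
$M(k)/k$ is analytic and has the simple eigenvalues $-c_j$ at $k=0$. Each
$l_j(0)$ is a combination of the rows of $\ell$, and $b_j>0$ by (c).

We now extend these local objects to localized operators. Let
\[
d_j^o=\tau+c_jk-b_jk^2,\qquad\pi_j=\frac{\nu^2k}{\nu^2+d_j^o}.
\]
The kernel of $\pi_j$ is $\nu^2e^{-\nu^2t}$ times the $x$ derivative of a
drifting heat kernel. So $\|\pi_j\|_{\mathfrak A}\le C\nu$ if $\alpha\ll\nu^2$.
On the curve $\tau=\tau_j(k)$ we have $\pi_j=k/(1-k\phi_j(k)/\nu^2)$. This
function of $k$ has an analytic inverse $\mathsf k_j(\pi)$ for
$|\pi|\le c\nu^{2/3}$, with $|\mathsf k_j(\pi)|\le2|\pi|$. For small $\nu$ we
can thus define, by power series in $\pi_j$, the elements of $\mathfrak A$
\[
\mathsf e_j=\phi_j(\mathsf k_j(\pi_j)),\qquad
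\tilde l_j=l_j(\mathsf k_j(\pi_j)),\qquad
\tilde r_j=r_j(\mathsf k_j(\pi_j))\,\partial_\tau d_j,\qquad
\text{where }d_j=d_j^o+k\,\mathsf e_j .
\]
Here $\partial_\tau d_j=1-\nu^{-2}\pi_j^2(\phi_j\circ\mathsf k_j)'(\pi_j)$ is
again such a series. We have $\tilde l_j=l_j(0)+k\,l_j^\sharp$ with
$l_j^\sharp\in\mathfrak A$, and $\mathsf e_j=\pi_j^2\Phi_j$ with
$\|\Phi_j\|_{\mathfrak A}\le C$ uniformly in $\nu$.

For $\gamma\ge0$ introduce the variables and weights
\begin{equation}\label{resc}
t'=\gamma t,\qquad x'=\sqrt{\gamma/b_j}\,(x-c_jt),\qquad
\omega_j=e^{|(t',x')|/4}.
\end{equation}
Take $\gamma\le\nu^2/2$ so small that $\omega_j\le\omega_o$. The kernel of
$k\pi_j^2/(\gamma+d_j^o)$ is the third $x$ derivative of the drifting heat
kernel, times a factor bounded by $Ce^{-\gamma t}\min(1,\nu^2t)$. Hence, with
$C$ independent of $\nu$ and $\gamma$,
\begin{equation}\label{disp}
\Big\|\frac{k\,\mathsf e_j}{\gamma+d_j^o}\Big\|_{\omega_j}
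\le C\int_0^\infty t^{-3/2}\min(1,\nu^2t)\,dt\le C\nu .
\end{equation}
The case $\gamma=0$ has two consequences. First, $d_j^{-1}$ maps
$L^1\cap\mc X$ into $\mc X$. Second, the origin is the only zero of $d_j$ in
$\Pi=\{\re\tau\ge0,\ \re k=0\}$.

Let $d=\diag(d_j)$, and let $\tilde r$ and $\tilde l$ have columns $\tilde r_j$
and rows $\tilde l_j$. Define
\[
\mc K=\psi\,\big[(\tau-M)^{-1}-\tilde r\,d^{-1}\tilde l\,\big],\qquad
\mc B=\psi\,d^{-1}\tilde l\,(\tau-M),
\]
so that
\begin{equation}\label{fact}
\psi=\tilde r\,\mc B+\mc K\mc H_o,\qquad d\,\mc B=\psi\,\tilde l\,\mc H_o .
\end{equation}
We claim that $\mc K$ and $\mc B$ are smoothing. Near the origin, $d_j$ vanishes
simply and exactly on the curve $\tau=\tau_j(k)$, where
$\mathsf k_j(\pi_j)=k$. There the residues in $\mc K$ cancel and
$\tilde l_j(\tau-M)=0$. So both symbols are analytic at the origin, and by (a)
and (c) they are analytic near all of $\Pi$. Consider a thin tube
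$\re\tau>-c$, $|\re k|<c$. In it, $|d_j|\ge c(|\tau|+|k|^2)$ for large
$(\tau,k)$. Also $(\tau-M)^{-1}$ is bounded for large $k$, since $\beta_*>0$,
and is $O(1/|\tau|)$ for $|\tau|\gg1+|k|$. As $\psi=e^{k^2}$, the symbols
$k^p\mc K$ and $k^p(\mc B-\psi\,l(0))$ are analytic and
$O\big((1+|\tau|)^{-1}(1+|k|)^{-1}\big)$ in such a tube. By the Paley--Wiener
theorem their kernels are causal and lie in an exponentially weighted $L^2$.
The claim follows for small $\alpha$.

\step{Step 4: reduction to scalar equations.} Let $F\in\mc W^{-2}$ be supported
in $0\le t\le T$, let $z$ be the solution of $\mc Hz=F$ vanishing for $t<0$, and
set $\mathbf y=\mc Bz$. Since $\mc H_oz=F-Ez$ is integrable in time,
\eqref{fact} shows that $\mathbf y$, $\mathbf y_x$ and $\psi z$ belong to
$\mc X$. Insert $z=\mc U\psi(\psi z)+\mc UF$ in
$\psi z=\tilde r\,\mathbf y+\mc K(F-Ez)$ and solve for $\psi z$
using~\eqref{sand}. We find
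\begin{equation}\label{rep}
z=\mc Z\mathbf y+\varrho,\qquad
\mc Z=\mc U\psi\,(1+\mc KE\mc U\psi)^{-1}\tilde r,\qquad
\|\varrho\|_{\mc W^p}\le C\|F\|_{\mc W^p}\quad(p=0,-2).
\end{equation}
Because $\ell E''=0$, we have $\psi\tilde lE=\partial_x\mc C$ with
$\mc C=\psi(\tilde lE'+l^\sharp E'')$. The second identity in~\eqref{fact}
becomes
\begin{equation}\label{low}
\mathbf y_t+\partial_x\mc A\mathbf y=\psi\tilde lF-\partial_x\mc C\varrho,\qquad
\mc A=\diag(c_j-b_j\partial_x+\mathsf e_j)+\mc E,\qquad\mc E=\mc C\mc Z .
\end{equation}
By~\eqref{sand},
$\|\mc E\|_{\mathfrak A}+\|\partial_x\mc E\|_{\mathfrak A}\le C\delta$.

We diagonalize $\mc A$ as in~\eqref{gauge}. Look for $\mc R$ with
$\mc R_{jj}=1$ such that, with $\mc F_j=(\mc E\mc R)_{jj}$ and $i\ne j$,
\[
(c_i-b_i\partial_x)\mc R_{ij}-\mc R_{ij}(c_j-b_j\partial_x)
=\mc R_{ij}(\mathsf e_j+\mc F_j)-\mathsf e_i\mc R_{ij}-(\mc E\mc R)_{ij}.
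\]
If $c_i>c_j$, the map on the left is inverted by
\[
\mc T\mapsto\int_0^\infty e^{-(c_i-c_j)s}\,e^{sb_i\partial_x}\,\mc T\,
e^{-sb_j\partial_x}\,ds .
\]
If $c_i<c_j$, integrate from $0$ to $-\infty$. A translation by $s$ has norm
$e^{\alpha|s|}$, so for small $\alpha$ this inverse has norm at most
$2/|c_i-c_j|$ on $\mathfrak A$. For small $\nu$ and $\delta$, a contraction
gives $\mc R$ with
\[
\|\mc R-I\|_{\mathfrak A}+\|\mc F_j\|_{\mathfrak A}
+\|\partial_x\mc F_j\|_{\mathfrak A}\le C\delta,\qquad\mc A\mc R=\mc R\mc L,
\]
where $\mc L=\diag(\mc L_j)$ and
$\mc L_j=c_j-b_j\partial_x+\mathsf e_j+\mc F_j$. Put
\[
\zeta=\mc R^{-1}\mathbf y,\quad H_j=\partial_t+\partial_x\mc L_j,\quad
J_j(a)=J_{\omega_j}(a,\mc L_ja),\quad
\mathsf N(z)=\|F\|_{\mc W^{-2}}+\sum_jJ_j(\zeta_j).
\]
Both $\zeta$ and $\mc L\zeta=\mc R^{-1}\mc A\mathbf y$ are in $\mc X$, so
$\mathsf N(z)$ is finite. The left side of~\eqref{low} equals
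$\mc R(\zeta_t+\partial_x\mc L\zeta)+[\partial_t,\mc R]\zeta
+[\partial_x,\mc R]\mc L\zeta$. Since $[\mc R]\le C$ and $\omega_j\le\omega_o$,
\begin{equation}\label{Hz}
\nn{H_j\zeta_j}\le C\,\mathsf N(z).
\end{equation}

Let $\mathbf y^0,\zeta^0$ and $\mathbf y^1,\zeta^1$ correspond to $z^0$ and
$z^1$. We have $\Theta=\mc H_ov+E'v_x+\mc N$, where $\mc N=DG_o(0)v-G_o(v)$
satisfies $\ell\mc N=0$ and $\mc N_x=E''v_x$. So~\eqref{fact} gives
$d\,\mc Bv+\mc Cv_x=\psi\tilde l\,\Theta$, that is,
\[
\mc A\mathbf y^1-\mathbf y^0=\psi\tilde l\,\Theta-\mc B(v_t+z^0)-\mc C\varrho^1 .
\]
Localized operators are bounded on $\mc Y$. By~\eqref{back} and~\eqref{rep},
\begin{equation}\label{rel}
\|\zeta^0-\mc L\zeta^1\|_{\mc Y}+\|v_t+\mc Z\mc R\zeta^0\|_{\mc Y}
+\|v_x-\mc Z\mc R\zeta^1\|_{\mc Y}\le C\delta .
\end{equation}

\step{Step 5: one family.} Fix $\gamma>0$ and an index $j$, which we omit from
the operators. Define
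\[
\mc P=\gamma(\gamma+H)^{-1},\qquad\mc L'=(\gamma b_j)^{-1/2}(c_j-\mc L),\qquad
\mc Q=\mc P\mc L' .
\]
In the variables~\eqref{resc}, $\gamma/(\gamma+d^o)=\Gamma$. By~\eqref{disp},
$\gamma/(\gamma+d)=\Gamma\,(1+O(\nu))$. Similarly
$\mc L'=\partial_{x'}(1+O(\nu))-(\gamma b_j)^{-1/2}\mc F$. Here $O(\nu)$ is a
convolution of norm $\|\cdot\|_{\omega_j}\le C\nu$, uniformly in $\gamma$.
Finally $H-d=\partial_x\mc F$ has norm at most $C\delta$. For $\nu$ small, and
$\delta$ small in terms of $\gamma$, a Neumann series shows that $\mc P$ and
$\mc Q$ satisfy the first assumption of Lemma~\ref{scal}, and that
\begin{equation}\label{flux}
\|(\mc L-c_j)\mc P\|_{\omega_j}\le C_o\sqrt\gamma,\qquad
C_o\text{ independent of }\gamma .
\end{equation}
The second assumption follows by integrating $(\gamma+H)\mc Pa=\gamma a$ in $x$.

Let $a\in\mc X$ with $Ha\in L^1$. Since
$1-\mc P=\gamma^{-1}\mc PH=\gamma^{-1}H\mc P$,
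\begin{equation}\label{La}
\mc La=\mc L\mc P\,(a+\gamma^{-1}Ha),
\end{equation}
so $\mc La\in\mc X$. Moreover
$H\mc La=\mc LHa+[\partial_t,\mc F]a+[\partial_x,\mc F]\mc La$. Therefore
\[
\nn{H\mc Qa-\mc QHa}\le CJ_j(a),\qquad\mc L'a=\mc Qa+\gamma^{-1}H\mc Qa .
\]
These relations apply to $\mc Qa$ as well. They give
\[
\nn{\mc L'\mc Qa-\mc Q\mc L'a}=\gamma^{-1}\nn{H\mc Q^2a-\mc QH\mc Qa}
\le CJ_j(\mc Qa).
\]
By~\eqref{J}, $J_j(\mc Qa)\le CJ_j(a)+C\delta J_j(\mc Qa)$, and the last term is
absorbed. We conclude that $N(a)\le C(\nn{Ha}+J_j(a))$. With~\eqref{Hz},
\eqref{La} and Lemma~\ref{scal}(i),
\begin{equation}\label{Nz}
N(\zeta_j)+\|\zeta_j\|_{\mc X}+\|\mc L_j\zeta_j\|_{\mc X}\le C\,\mathsf N(z).
\end{equation}

\step{Step 6: two families.} Choose $\alpha'>0$ with
$e^{\alpha'|Z|}\le\omega_j(Z)$ for all $j$, and write
$\langle a,b\rangle=\iint e^{-\alpha'|X-Y|}a(X)b(Y)\,dX\,dY$. We claim that, for
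two solutions $z,\tilde z$ as in Step~4,
\begin{equation}\label{trans}
\langle|\zeta_i|,|\tilde\zeta_j|\rangle\le C\,\mathsf N(z)\mathsf N(\tilde z)
\qquad(i\ne j).
\end{equation}
Take $\rho,\tilde\rho$ from Lemma~\ref{scal}(i), and set $a=\mc P_i\rho$,
$b=\mc P_j\tilde\rho$. Then $H_ia=\gamma(\rho-a)$ has $L^1$ norm at most
$C\mathsf N(z)$, and likewise for $b$. As with Glimm's potential~\cite{Gl}, test
$H_ia$ against $\int_{-\infty}^x(e^{-\alpha'|\cdot|}*b)$, the convolution being
in $\R^2$. This gives
\[
|\langle a,\mc L_jb\rangle-\langle\mc L_ia,b\rangle|
\le C\nn{H_ia}\,\|b\|_{\mc X}+C\|a\|_{\mc X}\,\nn{H_jb}
\le C\,\mathsf N(z)\mathsf N(\tilde z).
\]
Write $\mc L_ia=c_ia+(\mc L_i-c_i)\mc P_i\rho$, and similarly for $b$. Replacing
$a,b$ by $\rho,\tilde\rho$ costs $C\mathsf N(z)\mathsf N(\tilde z)$.
By~\eqref{flux},
\[
\big(|c_i-c_j|-2C_o\sqrt\gamma\big)\,\langle\rho,\tilde\rho\rangle
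\le C\,\mathsf N(z)\mathsf N(\tilde z).
\]
For small $\gamma$ this proves~\eqref{trans}.

\step{Step 7: conclusion.} We have
$\langle|a|,|b|\rangle\le C\|a\|_{\mc X}\|b\|_{\mc Y}$, and $\mc Z\mc R$ is
localized. So~\eqref{rel} and~\eqref{Nz} give
\[
J_i(\zeta_i)\le C\delta\,\mathsf N(z)+C\sum_j\iint
\frac{|\zeta^1_j(Y)\,\mc L_i\zeta_i(X)-\zeta^0_j(Y)\,\zeta_i(X)|}
{\omega_i(X-Y)}\,dX\,dY .
\]
By~\eqref{La} and~\eqref{Hz}, $\mc L_i$ acts on $\zeta_i$ and $\zeta_i^1$ as the
localized operator $\mc L_i\mc P_i$, up to $L^1$ errors of size $C\mathsf N(z)$
and $C\mathsf N(z^1)$. For $j\ne i$ use~\eqref{trans}. For $j=i$ use
Lemma~\ref{scal}(ii) and the identity~\eqref{ident}. The latter now has the
additional term $(\mc L_i\zeta_i^1-\zeta_i^0)(X)\,\zeta_i(Y)$, which contributes
at most $C\delta\,\mathsf N(z)$ by~\eqref{rel}. With
$\mathsf N_o=\mathsf N(z^0)+\mathsf N(z^1)$, we arrive at
\[
\mathsf N(z)\le\|F\|_{\mc W^{-2}}+C(\delta+\mathsf N_o)\,\mathsf N(z).
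\]
In particular $\mathsf N_o\le C\delta+C\mathsf N_o^2$, by~\eqref{back}.

Replace $T$ by $T'\in[3,T]$ in the cutoff $\chi$. By the resolvent identity,
$\mc U\psi$ depends continuously on $T'$ in the norm $\|\cdot\|_{\omega_o}$, and
hence so do $\mc E$ and $\mc R$. For $z=z^0,z^1$, the functions
$\zeta=\mc R^{-1}\mc Bz$ and $\mc L\zeta=\mc R^{-1}\mc A\mc Bz$ are then
continuous in $T'$ with values in $L^1(\R^2)$, and have norm at most $C\delta$
when $T'=3$. So $\mathsf N_o$ is continuous in $T'$ and initially at most
$C\delta$. It follows that $\mathsf N_o\le C\delta$ for $T'=T$. Hence
$\mathsf N(z)\le2\|F\|_{\mc W^{-2}}$ and, by~\eqref{rep} and~\eqref{Nz},
\begin{equation}\label{lowest}
\|\psi z\|_{\mc X}\le C\,\|\mc Hz\|_{\mc W^{-2}} .
\end{equation}

Finally, let $\mc H^\eps_uz=0$ on $[0,T]$ and $z^*=\sup_{[0,T]}\|z(t)\|$. Then
$\mc H(\chi z)=\chi'z+\chi\,(\mc H^0_v-\mc H^\eps_u)z$. By~\eqref{shadow} and
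$\eps T\le\delta$, the restriction of this function to $t\le T-1$ has norm at
most $C\|z(0)\|+C\delta z^*$ in $\mc W^{-2}$. Apply~\eqref{lowest} to the
solution with this restricted source, which equals $\chi z$ for $t\le T-1$.
Since $\hat\varphi$ has compact support, $\|\varphi*z\|\le C\|\psi z\|$.
So~\eqref{LY} with $0<\beta<\beta_*$, and the short time bound on $[0,1]$ and
$[T-1,T]$, give $z^*\le C\|z(0)\|+C\delta z^*$. This proves
Proposition~\ref{key}.\qed

\subsection{Proof of Theorem~\ref{main}}

\step{The viscous flow.} Equation~\eqref{visc} is locally well posed in
$W^{2,1}$, and $\mc H^\eps_uu_x=\mc H^\eps_uu_t=0$. Parabolic smoothing over
time intervals of length $c\eps$ gives
$\eps\|u_{xx}(t)\|\le C|u(0)|_\eps+C\sup_{s\le t}\|u_x(s)\|$. Let
$\mc D^\eps=\{u\in W^{2,1}:|u|_\eps\le\delta_1\}$ with $\delta_1\ll\delta$. By
Proposition~\ref{key} and continuation, the flow $P^\eps_t$ of~\eqref{visc} is
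defined on $\mc D^\eps$ whenever $\eps(1+t)\le\delta$, and
$|P_t^\eps u|_\eps\le C|u|_\eps$. It satisfies the three estimates in (3): apply
Proposition~\ref{key} to the derivative along a segment of data in the convex
set $\mc D^\eps$, to $u_x$, and to $u_t$. For a regular curve $w$ in
$\mc D^\eps$, differentiating $s\mapsto P^\eps_{t-s}w(s)$ gives
\begin{equation}\label{err}
\|P^\eps_tw(0)-w(t)\|\le
C\int_0^te^{-\kappa(t-s)}\|w_s+f(w)_x-\eps w_{xx}-G(w)\|\,ds .
\end{equation}
By Lemma~\ref{transport}, the flow $S^\eps_t$ for $G=0$ satisfies the same
bounds for $t\le1$.

\step{The limit.} Let $u\in L^1$ with $\tv(u)\le\delta_2\ll\delta_1$. Its
mollification $u^\eps$ at scale $\eps$ has $|u^\eps|_\eps\le C\,\tv(u)$. We
check that $U(t)=P_t^\eps u^\eps$ has uniformly small $L^1$ tails on a bounded
time interval. Let $\chi$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside
$[-2,2]$, and take $w=\chi(x/R)\,U$ in~\eqref{err}. The norm in the integrand is
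at most
\[
C\int_{R<|x|<2R}(|U|+|U_x|)\,dx+o(1)\|u\|\qquad(R\to\infty),
\]
the last term coming from the commutator of the cutoff with $Q*$. For at least
one of the radii $R=2^jR_o$, $0\le j<N$, the time integral of the first term is
$O(1/N)$. Also $\|P^\eps_tw(0)\|\le C\|w(0)\|$. So the $L^1$ norm of $U(t)$ on
$|x|>2^NR_o$ is small for large $N$ and $R_o$, uniformly in $\eps$.

By Helly's theorem, the estimates (3) and a diagonal argument, along a sequence
$\eps\to0$ we have $P^\eps_tu^\eps\to P_tu$ in $L^1$, for all $t\ge0$ and all
such $u$. The limit inherits (3) and the semigroup law. It is a weak solution,
and it satisfies the entropy inequality for every convex entropy, being a
vanishing viscosity limit. The set
\[
\mc D=\{u\in L^1:\tv(P_tu)\le\delta_2\text{ for all }t\ge0\}
\]
is closed and invariant, and it satisfies (1) with $\delta_o=\delta_2/L$.

\step{Tangency, uniqueness and dependence.} In~\eqref{err} take
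$w(s)=S^\eps_su^\eps+sG(u^\eps)$. The function in the integrand is
\[
G(u^\eps)-G(w)+\big(f(w)-f(S^\eps_su^\eps)\big)_x-\eps s\,G(u^\eps)_{xx},
\]
of norm at most $Cs(1+\|u\|)$. With Theorem~\ref{BBthm}, this gives (4). If $P'$
also satisfies (3) and (4), a telescoping sum with step $t/N$ gives
$\|P_tu-P'_tu\|=O(1/N)$, so $P'=P$. Estimate~\eqref{dep} follows
from~\eqref{err} with $w(s)=\tilde P^\eps_su^\eps$, using the decay of $\|w\|$
and $\|w_x\|$.

\step{Necessity.} Assume (1)--(3), fix $u_o\in C_c^\infty$ and let
$u(t)=P_t(au_o)$ for small $a>0$. By (3), $P_t0=0$ and
$\|u(t)\|_{L^\infty}\|u(t)\|=O(a^2)$. For fixed $\xi$, the Fourier transform
of~\eqref{BL} thus reads $\partial_t\hat u=M(i\xi)\hat u+O(a^2)$. Divide by $a$
and let $a\to0$:
\[
\big|e^{tM(i\xi)}\hat u_o(\xi)\big|\le Le^{-\kappa t}\|u_o\|\qquad(t\ge0).
\]
The vectors $\hat u_o(\xi)$ span $\mathbb C^n$, so $\sigma(\xi)\le-\kappa$.
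Hence $\kappa\le\kappa_*$.\qed

\end{document}
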